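\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}

\title{Sharp edge bounds for pattern-avoiding\\ \(k\)-connected inversion graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verkama showed that avoiding a pattern \(\sigma\) forces every permutation of size \(n\) with a \(k\)-connected inversion graph to have at least \(kn-C\) inversions exactly when \(\sigma\in\Av(321,2341,4123)\). We show that for every other pattern, the optimal coefficient of \(n\) is a computable rational number between \(\frac{k+1}2\) and \(\frac{3k+1}4\). Both ends of this range are attained for every \(k\ge2\). We characterize the patterns at the lower end, and give a Tur\'an-type formula for the patterns whose inversion graphs are stars.

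For \(k=2\), we find the optimal constant \(C\) in Verkama's theorem for every pattern, and the exact minimum number of inversions when a ladder is avoided. This proves Verkama's conjecture on \(351624\). Finally, when no pattern is forbidden, we show that the minimum is \(\lfloor(k+1)(n-1)/2\rfloor\) for \(n\ge6k\).
\end{abstract}

\tableofcontents

\section{Introduction}

The inversion graph \(G_\pi\) of a permutation \(\pi\in S_n\) joins two entries when the larger one comes first, so it has \(\inv(\pi)\) edges. We call \(\pi\) \emph{\(k\)-connected} if \(G_\pi\) is. Throughout the paper, \(k\ge2\).

How few inversions can a \(k\)-connected permutation have if it avoids a pattern \(\sigma\)? Call a number \(c\) \emph{admissible} for \(k\) and \(\sigma\) if there is a constant \(C\) such that
\begin{equation}\label{eq:admissible}
 \inv(\pi)\ge c|\pi|-C\qquad\text{for all \(k\)-connected }\pi\in\Av(\sigma).
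\end{equation}
Let \(c_k(\sigma)\) be the supremum of the admissible numbers.

Bounds of this kind were introduced by Verkama \cite{Ver26}, who was motivated by work with Linusson on \(1324\)-avoiders with few inversions. Zhang and Huang \cite{ZH24} had considered a related question for chordal bipartite graphs. Verkama proved that \(\frac{k+1}2\) is always admissible. The main theorem of \cite{Ver26} states that \(k\) is admissible if and only if \(\sigma\) belongs to
\[
 \F=\Av(321,2341,4123).
\]
For a general pattern outside \(\F\), the results there place \(c_k(\sigma)\) between \(\frac{k+1}2\) and \(k-\frac14\). Our main result finds the true range.

For \(N>k\), define the \emph{\(k\)-ladder} \(\Lambda_{k,N}\) as the pattern formed by the points
\[
 u_j=(2j,\,2j)\quad(1\le j\le N),\qquad d_i=(2i+2k+1,\,2i-1)\quad(1\le i\le N-k).
\]
Its inversion graph is bipartite, with \(d_i\) joined to \(u_i,\dots,u_{i+k}\).

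\begin{theorema}\label{thm:main}
Let \(k\ge2\) and \(\sigma\notin\F\). Then \(c_k(\sigma)\) is admissible, rational, and computable from \(k\) and \(\sigma\). It satisfies
\[
 \frac{k+1}2\le c_k(\sigma)\le\frac{3k+1}4.
\]
\begin{enumerate}[(i)]
 \item Equality holds on the left if and only if no \(k\)-ladder contains \(\sigma\).
 \item Equality holds on the right whenever \(\sigma\) is contained in \(351624\). In particular, it holds for \(2341\), \(4123\) and \(351624\).
\end{enumerate}
\end{theorema}

Thus, as soon as some coefficient larger than \(\frac{3k+1}4\) is admissible for a pattern, the coefficient \(k\) is admissible too, and this threshold cannot be lowered for any \(k\).

For stars we obtain an explicit formula, which interpolates between the two ends of the range. Let \(T(k,p)\) be the minimum of \(\sum_i\binom{k_i}2\) over nonnegative integers with \(k_1+\dots+k_p=k\). This is the number of non-edges of the \(p\)-partite Tur\'an graph on \(k\) vertices.

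\begin{theorema}\label{thm:stars}
Let \(k,t\ge2\) and \(\sigma=23\cdots(t+2)\,1\), so that \(G_\sigma\cong K_{1,t+1}\). Then
\[
 c_k(\sigma)=c_k(\sigma^{-1})=\frac{k+1}2+\frac{T(k,t-1)}{2k}.
\]
\end{theorema}

For \(k=2\) we can also determine the additive constants. Let \(\lambda_m\in S_{2m}\) be the permutation whose inversion graph is the ordinary ladder with \(m\) rungs. For example, \(\lambda_2=3412\) and \(\lambda_3=351624\).

\begin{theorema}\label{thm:two}
\leavevmode
\begin{enumerate}[(i)]
 \item For \(m,n\ge3\), the minimum number of inversions of a \(2\)-connected permutation in \(\Av_n(\lambda_m)\) is
 \[
  \left\lceil\frac{3n}2\right\rceil-2+\left\lfloor\frac{n-2}{2m-2}\right\rfloor.
 \]
 \item Let \(\sigma\in\F\) with \(|\sigma|\ge3\), and let \(\rho\) be least such that \(\lambda_\rho\) contains \(\sigma\). The smallest \(C\) for which \eqref{eq:admissible} holds with \(k=c=2\) is \(\rho+1\).
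\end{enumerate}
\end{theorema}

For \(m=3\), the minimum in (i) equals \(\lceil7n/4\rceil-3\). This proves the conjecture in \cite[Section~6]{Ver26}, and the cases \(m\ge4\) give the extension to longer ladders suggested there. Part (ii) solves the problem, posed in the same section, of optimizing the constant in the main theorem when \(k=2\). For example, the constant for \(\id_t\) drops from \(3t\) to \(t+1\), and that for \(1324\) drops from \(9\) to \(5\).

Our last result concerns the case where nothing is forbidden. Here Verkama obtained the constant \(C=\binom{k+1}2\) and reported computational evidence for \(C=k\).

\begin{theorema}\label{thm:free}
Every \(k\)-connected \(\pi\in S_n\) satisfies \(\inv(\pi)\ge\frac{k+1}2n-k\), with equality when \(G_\pi\cong K_{k,k}\). For \(n\ge6k\), the minimum number of inversions of a \(k\)-connected permutation in \(S_n\) is exactly
\[
 \left\lfloor\frac{(k+1)(n-1)}2\right\rfloor.
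\]
\end{theorema}

\paragraph{Outline}
Section~\ref{sec:two} proves Theorem~\ref{thm:two} by refining the anchored ear decompositions of \cite{Ver26}. In Section~\ref{sec:menger} we pass to general \(k\) using Menger's theorem, again following \cite{Ver26}. The new step is to divide the vertices of the paths into upper and lower ones, which exposes a Tur\'an problem. Section~\ref{sec:all} establishes rationality and computability, even for finite sets of patterns, and completes Theorem~\ref{thm:main}. Theorem~\ref{thm:free} is proved in Section~\ref{sec:free}, and Section~\ref{sec:future} lists what remains open. The extremal constructions are in the appendix.

\paragraph{Preliminaries}
We identify the vertices of \(G_\pi\) with the points \((i,\pi(i))\), and a set of points with the subgraph and the pattern it induces. The number of edges inside a set \(W\) is \(e(W)\). Constants in \(O(1)\) depend only on \(k\) and the forbidden patterns.

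Write \(p\prec q\) if \(p\) is southwest of \(q\). Two distinct points are adjacent exactly when they are incomparable under \(\prec\). The following facts are standard.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
 \item If \(W\) is connected and \(z\notin W\) has no neighbor in \(W\), then \(W\) lies entirely southwest or entirely northeast of \(z\).
 \item Let \(p_1\cdots p_s\) be an induced path with \(p_1\) left of \(p_s\). Then \(p_i\prec p_j\) whenever \(j\ge i+2\). The vertices are alternately \emph{upper}, meaning northwest of their neighbors on the path, and \emph{lower}, meaning southeast of them.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge joins a point southwest of \(z\) to a point northeast of \(z\), which gives (i). In (ii) we may assume \(s\ge3\), so \(p_1\prec p_s\). Part (i) gives first \(p_i\prec p_s\) for \(i\le s-2\), and then \(p_i\prec p_j\) for \(j\ge i+2\). A vertex with one neighbor to the northwest and one to the southeast would lie in a triangle.
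\end{proof}

In particular, the pattern of an induced path on at least three vertices is determined by its size and by whether its northeastern end is upper or lower.

A \emph{cut} of \(\pi\in S_n\) is a pair \((i,j)\in\{0,\dots,n\}^2\). Cuts are the scanlines of \cite{BKK95}. Let \(\mathrm{SW}(i,j)\) be the set of points \((x,y)\) with \(x\le i\) and \(y\le j\), and let \(\mathrm{NE}(i,j)\) be the set of those with \(x>i\) and \(y>j\). The cut is \emph{proper} if both sets are nonempty. All other points \emph{cross} the cut, and their number is
\begin{equation}\label{eq:h}
 h(i,j)=i+j-2|\mathrm{SW}(i,j)|=2n-i-j-2|\mathrm{NE}(i,j)|.
\end{equation}

\begin{lemma}\label{lem:cuts}
For \(n>k\), the following are equivalent:
\begin{enumerate}[(i)]
 \item \(\pi\) is \(k\)-connected;
 \item \(h(i,j)\ge k\) for every proper cut;
 \item \(h(i,j)\ge\min\{k,\,i+j,\,2n-i-j\}\) for every cut.
\end{enumerate}
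If \(n\ge k+2\) and \(\pi\) is \(k\)-connected but \(\pi\setminus v\) is not, then \(v\) crosses a proper cut with \(h=k\).
\end{lemma}

\begin{proof}
The points crossing a proper cut separate \(G_\pi\). Conversely, deleting a separating set leaves a direct sum, so the set contains all points crossing some proper cut. This proves that (i) and (ii) are equivalent, and also gives the last assertion. By \eqref{eq:h}, the inequality in (iii) is automatic for improper cuts and means \(h\ge k\) for proper ones.
\end{proof}

\section{Ladders in 2-connected inversion graphs}\label{sec:two}

The ladder \(\lambda_m\) consists of rungs \(\{a_i,b_i\}\), \(1\le i\le m\). The point \(a_i\) is northwest of \(b_j\) when \(|i-j|\le1\). Any other two points are ordered by \(\prec\) according to their indices.

In this section \(\pi\in S_n\) is \(2\)-connected. A vertex set is \emph{closed} if no vertex outside it has two neighbors in it. The \emph{closure} of a set is obtained by adding such vertices one at a time for as long as possible. The first lemma reformulates the description of two-vertex ears in \cite[Section~3]{Ver26}.

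\begin{lemma}\label{lem:closed}
Let \(W\) be a closed proper subset of the vertices that contains the leftmost and bottommost points, and is either an edge or \(2\)-connected. Let \(t\) and \(r\) be its topmost and rightmost points. Let \(X\) and \(Y\) be the sets of neighbors outside \(W\) of \(r\) and \(t\), respectively.
\begin{enumerate}[(i)]
 \item The point \(t\) is northwest of \(r\). We have \(w\prec z\) for all \(w\in W\) and \(z\notin W\), except that \(X\) lies northwest of \(r\) and \(Y\) lies southeast of \(t\).
 \item The sets \(X\) and \(Y\) are nonempty, and \(X\) lies northwest of \(Y\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(W\) is connected, \(t\ne r\). For \(z\notin W\), the non-neighbors of \(z\) in \(W\) form a connected set containing the leftmost or the bottommost point. By Lemma~\ref{lem:basic}, they all lie southwest of \(z\). The neighbor of \(z\) in \(W\), if there is one, is to the right of \(z\) or above \(z\), and so it is \(r\) or \(t\), respectively. This proves (i).

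If \(X\) or \(Y\) were empty, then \(t\) or \(r\) would be a cut vertex. For \(x\in X\) and \(y\in Y\), the point \(x\) is left of \(r\) and \(r\prec y\), while \(y\) is below \(t\) and \(t\prec x\). This proves (ii).
\end{proof}

\begin{construction}\label{const:segments}
Let \(W_1\) be the closure of the edge joining the leftmost and bottommost points. Given \(W_i\), let \(t_i\) and \(r_i\) be its topmost and rightmost points. If \(W_i\) is not the whole vertex set, define \(X_i\) and \(Y_i\) as in Lemma~\ref{lem:closed}. Let \(u_i\) be the \emph{topmost} point of \(X_i\), let \(v_i\) be the \emph{rightmost} point of \(Y_i\), and let \(W_{i+1}\) be the closure of \(W_i\cup\{u_i,v_i\}\). Since \(r_iu_iv_it_i\) is a path, \(W_{i+1}\) is \(2\)-connected.

Let \(W_q\) be the whole vertex set. The \emph{segments} of \(\pi\) are \(V_1=W_1\) and \(V_i=W_i\setminus W_{i-1}\) for \(2\le i\le q\). A segment is \emph{short} if it has at most three vertices.
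\end{construction}

By Lemma~\ref{lem:closed}, the segment \(V_{i+1}\) contains \(X_i\), \(Y_i\), \(t_{i+1}\) and \(r_{i+1}\). Moreover, \(t_i\prec t_{i+1}\) and \(r_i\prec r_{i+1}\), and \(V_i\) lies southwest of \(V_j\) whenever \(j\ge i+2\).

\begin{lemma}\label{lem:segments}
We have \(\inv(\pi)\ge2n-q-2\). Furthermore, for \(1\le i<q\):
\begin{enumerate}[(i)]
 \item if \(V_{i+1}\) is short, then \(t_{i+1}=u_i\) and \(r_{i+1}=v_i\);
 \item there is a path from \(r_i\) to \(t_{i+1}\) inside \(\{r_i\}\cup(V_{i+1}\setminus\{r_{i+1}\})\).
\end{enumerate}
\end{lemma}

\begin{proof}
The first segment spans at least \(2|V_1|-3\) edges, and each later segment \(V_i\) adds at least \(2|V_i|-1\). Summing gives the bound.

For (i), suppose \(V_{i+1}=\{u_i,v_i,z\}\). We must show that \(z\) is below \(u_i\) and left of \(v_i\). If \(z\in X_i\cup Y_i\), this follows from Lemma~\ref{lem:closed}(ii) and the choice of \(u_i\) and \(v_i\). Otherwise \(z\) is northeast of \(W_i\), and hence right of \(u_i\) and above \(v_i\). It must be adjacent to both of them, and the claim follows.

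For (ii), the set \(W_{i+1}\setminus\{r_{i+1}\}\) is connected, so some path in \(V_{i+1}\setminus\{r_{i+1}\}\) leads from \(t_{i+1}\) to \(X_i\cup Y_i\). From \(X_i\) we reach \(r_i\) directly. From \(Y_i\) we reach it through \(u_i\), which is left of \(r_i\) and so differs from \(r_{i+1}\).
\end{proof}

\begin{proposition}\label{prop:ladder2}
Let \(m\ge3\). If \(\pi\) avoids \(\lambda_m\), then
\[
 \inv(\pi)\ge\left\lceil\frac{3n}2\right\rceil-2+\left\lfloor\frac{n-2}{2m-2}\right\rfloor.
\]
If \(\pi\) avoids \(1\oplus\lambda_m\oplus1\), then \(\inv(\pi)\ge\bigl(\frac32+\frac1{2m-2}\bigr)n-O(1)\).
\end{proposition}

\begin{proof}
Put \(N=\lfloor n/2\rfloor\) and \(g=N-q\). Then \(\inv(\pi)\ge\lceil3n/2\rceil-2+g\) by Lemma~\ref{lem:segments}. Every segment has at least two vertices, so at most \(g\) segments are not short.

Suppose that \(V_{i+1},\dots,V_{i+m-2}\) are all short, where \(i\ge1\) and \(i+m-1\le q\). By Lemmas~\ref{lem:closed} and \ref{lem:segments}(i), the pairs
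\[
 \{t_i,r_i\},\ \{u_i,v_i\},\ \dots,\ \{u_{i+m-2},v_{i+m-2}\}
\]
are the rungs of an occurrence of \(\lambda_m\) in \(V_i\cup\dots\cup V_{i+m-1}\).

If \(\pi\) avoids \(\lambda_m\), it follows that there are no \(m-2\) consecutive short segments among \(V_2,\dots,V_{q-1}\). Hence \(q-2\le g+(g+1)(m-3)\), which rearranges to \(N-1<(g+1)(m-1)\). Thus
\[
 g\ge\left\lfloor\frac{N-1}{m-1}\right\rfloor=\left\lfloor\frac{n-2}{2m-2}\right\rfloor.
\]
If \(\pi\) avoids \(1\oplus\lambda_m\oplus1\), the same argument applies to \(V_4,\dots,V_{q-3}\), since the ladder obtained from these lies northeast of \(V_1\) and southwest of \(V_q\). This gives \(N-5<(g+1)(m-1)\), which suffices.
\end{proof}

The next lemma says that, for patterns in \(\F\), a segment can do anything that a rung can.

\begin{lemma}\label{lem:universal}
If \(\pi\) has \(q\) segments, then it contains every \(\sigma\in\F\) that is contained in \(\lambda_q\).
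\end{lemma}

\begin{proof}
Fix an occurrence \(S\) of \(\sigma\) in \(\lambda_q\), and let \(S_i\) be its part in the first \(i\) rungs. Since \(\sigma\in\F\), the components of \(S_i\) are paths and \(4\)-cycles \cite[Theorem~B]{Ver26}. We construct sets \(Z_i\subseteq W_i\) whose components are paired with those of \(S_i\), in order from southwest to northeast, such that:
\begin{enumerate}[(a)]
 \item \(4\)-cycles are paired with \(4\)-cycles, and each path of \(S_i\) is paired with a path containing it as a pattern;
 \item \(t_i\in Z_i\) only if \(a_i\in S\), and \(r_i\in Z_i\) only if \(b_i\in S\);
 \item if \(a_i\) (respectively \(b_i\)) is an end of a path of \(S_i\), then \(t_i\) (respectively \(r_i\)) is an end of its partner.
\end{enumerate}
The set \(Z_q\) then contains \(\sigma\). Start with \(Z_0=\emptyset\). To pass from \(i\) to \(i+1\), consider the edges of \(S\) between rungs \(i\) and \(i+1\); there are none when \(i=0\).

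\emph{No edges.} Add \(t_{i+1}\) if \(a_{i+1}\in S\), and add \(r_{i+1}\) if \(b_{i+1}\in S\). In the former case \(b_i\notin S\), so \(r_i\notin Z_i\) and \(t_{i+1}\) is northeast of \(Z_i\). The latter case is symmetric. Hence the added points, if any, form a new last component.

\emph{Two edges.} The two rungs form a \(4\)-cycle of \(S\). Rung \(i\) was then treated by the previous case, so \(\{t_i,r_i\}\) is a component of \(Z_i\). Adding \(u_i\) and \(v_i\) turns it into a \(4\)-cycle.

\emph{One edge.} Taking inverses if necessary, we may assume that the edge is \(b_ia_{i+1}\). Then \(b_i\) is an end of a path of \(S_i\), and \(r_i\) is an end of its partner \(P\). Lemma~\ref{lem:segments}(ii) and the edges \(t_ir_i\) and \(t_{i+1}r_{i+1}\) show that the paths used below exist.
\begin{itemize}
 \item If \(b_{i+1}\in S\), then \(a_i\notin S\) and \(t_i\notin Z_i\). Extend \(P\) by a shortest path from \(r_i\) to \(r_{i+1}\) in \(\{r_i\}\cup V_{i+1}\). This adds at least two vertices, since \(r_i\prec r_{i+1}\).
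 \item If \(b_{i+1}\notin S\) and \(t_i\notin Z_i\), extend \(P\) by a shortest path as in Lemma~\ref{lem:segments}(ii). This adds at least one vertex.
 \item If \(b_{i+1}\notin S\) and \(t_i\in Z_i\), then \(t_ir_i\) is the last edge of \(P\). Replace it by a shortest path from \(t_i\) to \(t_{i+1}\) in \(\{t_i,r_i\}\cup(V_{i+1}\setminus\{r_{i+1}\})\). This lengthens \(P\), since \(t_i\prec t_{i+1}\).
\end{itemize}
In each case Lemma~\ref{lem:closed} shows that the new path is induced and lies northeast of the other components. It is at least as long as its partner in \(S_{i+1}\). The two paths end at the upper vertices \(t_{i+1}\) and \(a_{i+1}\), or at the lower vertices \(r_{i+1}\) and \(b_{i+1}\). So (a) follows from Lemma~\ref{lem:basic}(ii), while (b) and (c) hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Part (i) follows from Proposition~\ref{prop:ladder2} and the examples in Lemma~\ref{lem:ladder examples}.

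In (ii), the number \(\rho\) exists because a long ladder contains any given direct sum of paths and \(4\)-cycles. If \(\pi\) is \(2\)-connected and avoids \(\sigma\), then \(q\le\rho-1\) by Lemma~\ref{lem:universal}. Lemma~\ref{lem:segments} gives \(\inv(\pi)\ge2|\pi|-\rho-1\). Equality holds for \(\pi=\lambda_{\rho-1}\) if \(\rho\ge3\), and for \(\pi=321\) if \(\rho=2\).
\end{proof}

\section{Upper vertices on Menger paths}\label{sec:menger}

We now prove the lower bounds for general \(k\). Up to reflection, the following system of paths is the one used in \cite[Section~4]{Ver26}.

\begin{construction}\label{const:menger}
Let \(\pi\in S_n\) be \(k\)-connected, with \(n\ge2k\). Let \(A\) and \(B\) consist of the \(k\) leftmost and the \(k\) rightmost points. By Menger's theorem, we can choose \(k\) disjoint induced paths from \(A\) to \(B\). Let \(H\) be the set of their vertices, let \(\ell=|H|\), and let \(U\subseteq H\) be the set of vertices that are upper on their own path.
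\end{construction}

By Lemma~\ref{lem:basic}(i), a vertex outside \(A\cup B\) has a neighbor on each path. Therefore
\[
 \inv(\pi)\ge e(H)+k(n-\ell).
\]
To prove that a number \(c\le k\) is admissible, it thus suffices to show that \(e(H)\ge c\ell-O(1)\).

Each path begins with an upper vertex and ends with a lower one, so \(|U|=\ell/2\). For \(u\in U\), let \(d(u)\) be the next vertex on its path. If \(d(u)\notin B\), let \(u^+\) be the vertex after \(d(u)\). We will use the following observation twice.
\begin{quote}
\((\ast)\) Let \(x\in U\), and let \(y\) be the last upper vertex left of \(x\) on some other path. Then \(d(y)\) is right of \(x\).
\end{quote}
Indeed, either \(d(y)\in B\), or \(d(y)\) is right of \(y^+\), which is right of \(x\).

The key point is that the coefficient \(\frac{k+1}2\) is already accounted for by the edges between upper and lower vertices. Every edge inside \(U\) is a gain.

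\begin{lemma}\label{lem:key}
We have \(e(H)\ge\frac{k+1}2\ell+e(U)-\binom{k+1}2\).
\end{lemma}

\begin{proof}
There are \((k-1)(\ell/2-k)+\binom k2\) pairs \((y,x)\) as in \((\ast)\). For each of them, both \(d(x)\) and \(d(y)\) are right of both \(x\) and \(y\). Hence the higher of \(x\) and \(y\) is adjacent to the successor of the other one. This edge joins an upper and a lower vertex on different paths, and it determines the pair. Adding the \(\ell-k\) edges of the paths and the edges inside \(U\) gives the bound.
\end{proof}

\begin{proposition}\label{prop:stars}
For \(t\ge2\) and \(\sigma=23\cdots(t+2)\,1\), the number \(\frac{k+1}2+\frac{T(k,t-1)}{2k}\) is admissible.
\end{proposition}

\begin{proof}
Let \(\pi\) avoid \(\sigma\), and let \(I=\{x_1\prec\dots\prec x_L\}\) be an independent subset of \(U\). For \(k<i\le L-t+1\), put
\[
 R_i=\{y\in U: y\not\prec x_i\text{ and }x_{i+t-2}\not\prec y\}.
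\]
We claim that \(R_i\) meets every path, so that \(|R_i|\ge k\). Suppose that a path misses \(R_i\). Its first vertex is left of \(x_i\), because \(i>k\), and must therefore be southwest of \(x_i\). Let \(y\) be the last upper vertex on the path with \(y\prec x_i\). If \(y^+\) exists, then
\[
 y\prec x_i\prec\dots\prec x_{i+t-2}\prec y^+,
\]
and \(d(y)\) is southeast of all these \(t+1\) points. If \(d(y)\in B\), the same holds with \(x_{i+t-1}\) in place of \(y^+\). Either way \(\pi\) contains \(\sigma\). This proves the claim.

Next, fix \(y\in U\). Suppose that \(p\) points of \(I\) are southwest of \(y\), and that \(w\) points of \(I\) are equal or adjacent to \(y\). Then \(y\in R_i\) requires \(p-t+3\le i\le p+w\), which leaves at most \(t-2+w\) values of \(i\). Let \(\delta(x)\) be one more than the number of neighbors of \(x\) in \(U\). Double counting gives
\begin{equation}\label{eq:windows}
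 k(|I|-k-t)\le(t-2)|U|+\sum_{x\in I}\delta(x).
\end{equation}

We apply this to the random independent set from the proof of the Caro--Wei bound (see \cite{AS16}). Order \(U\) uniformly at random, and let \(I\) consist of the vertices that precede all their neighbors in \(U\). Then \(x\in I\) with probability \(1/\delta(x)\). Taking expectations in \eqref{eq:windows} yields
\[
 \sum_{x\in U}\frac1{\delta(x)}\le\frac{t-1}k|U|+k+t.
\]
Let \(s=\lfloor k/(t-1)\rfloor\). Every integer \(a\ge0\) satisfies \(\binom a2\ge sa-\binom{s+1}2\), with equality for \(a\in\{s,s+1\}\). In particular, \(T(k,t-1)=sk-(t-1)\binom{s+1}2\). Taking \(a=\delta(x)\) and dividing by \(\delta(x)\), we obtain
\[
 e(U)=\sum_{x\in U}\frac{\delta(x)-1}2
 \ge s|U|-\binom{s+1}2\sum_{x\in U}\frac1{\delta(x)}
 \ge\frac{T(k,t-1)}k\,|U|-O(1).
\]
Since \(|U|=\ell/2\), Lemma~\ref{lem:key} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
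Combine Proposition~\ref{prop:stars} with the upper bound in Lemma~\ref{lem:upper}(i). Taking inverses preserves inversion graphs up to isomorphism, so \(c_k(\sigma^{-1})=c_k(\sigma)\).
\end{proof}

For ladders, we feed Proposition~\ref{prop:ladder2} into Verkama's reduction to pairs of paths.

\begin{proposition}\label{prop:ladderk}
For \(m\ge3\), we have \(c_k(\lambda_m)\ge\frac{k+1}2+\frac{k-1}{2m-2}\).
\end{proposition}

\begin{proof}
Let \(\pi\) avoid \(\lambda_m\), and let \(P\) and \(Q\) be two of the paths. Their first vertices are the two leftmost points of \(P\cup Q\). If these are not adjacent, exchange their horizontal coordinates, which adds the edge between them and changes no other edge. Do the same with the last vertices. The resulting permutation \(\pi'\) has a Hamiltonian inversion graph, so it is \(2\)-connected.

No point of \(\pi'\) is southwest of either of its two leftmost points, or northeast of either of its two rightmost points. An occurrence of \(1\oplus\lambda_m\oplus1\) in \(\pi'\) would therefore give an occurrence of \(\lambda_m\) in \(\pi\). By Proposition~\ref{prop:ladder2}, the number of edges between \(P\) and \(Q\) is at least
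\[
 \Bigl(\frac12+\frac1{2m-2}\Bigr)(|P|+|Q|)-O(1).
\]
Now sum over all pairs of paths and add the \(\ell-k\) edges on the paths.
\end{proof}

Finally, we show that a permutation with nearly the fewest possible inversions contains a long \(k\)-ladder.

\begin{proposition}\label{prop:stability}
If \(\sigma\) is contained in \(\Lambda_{k,M}\), then \(c_k(\sigma)\ge\frac{k+1}2+\frac1{4M(k+3)}\).
\end{proposition}

\begin{proof}
Let \(\pi\) avoid \(\sigma\). All degrees and neighbors are taken in \(H\). An internal vertex of a path has degree at least \(k+1\). Call it \emph{regular} if equality holds, that is, if it has exactly one neighbor on each other path. Ends of paths are not regular. Call a vertex \emph{good} if it and all its neighbors are regular. Put
\[
 E=2e(H)-(k+1)(\ell-2k)=\sum_{v\in A\cup B}\deg v+\sum_{v\in H\setminus(A\cup B)}(\deg v-k-1).
\]
A vertex \(v\) that is not regular contributes at least \((\deg v+1)/(k+3)\) to \(E\). Hence at most \((k+3)E\) vertices are not good.

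Suppose that \(u_1,\dots,u_M\) are good and consecutive in the left-to-right order of \(U\). Of two adjacent upper vertices, the higher is also adjacent to the successor of the other, so it is not regular. A good upper vertex therefore has no neighbor in \(U\). In particular, \(u_1\prec\dots\prec u_M\).

Fix \(j\le M-k\). The vertex \(u_j^+\) exists, since \(d(u_j)\) is regular. On any other path, let \(y\) be the last upper vertex left of \(u_j^+\). If \(y\) were left of \(u_j\), then \(y\prec u_j\), and by \((\ast)\) the vertex \(d(y)\) would be adjacent to both \(u_j\) and \(u_j^+\). This is impossible because \(u_j\) is good. So at least \(k-1\) upper vertices lie horizontally between \(u_j\) and \(u_j^+\).

It follows that \(d(u_j)\) is southeast of \(u_j,\dots,u_{j+k}\). Being regular, it has no further neighbors. Thus \(u_i\prec d(u_j)\) for \(i<j\), and \(d(u_j)\prec u_i\) for \(i>j+k\). These relations show that \(u_1,\dots,u_M\) and \(d(u_1),\dots,d(u_{M-k})\) form \(\Lambda_{k,M}\), a contradiction.

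We conclude that \((k+3)E\ge\lfloor\ell/(2M)\rfloor\). The definition of \(E\) now gives the required bound on \(e(H)\).
\end{proof}

\section{The coefficient of an arbitrary pattern}\label{sec:all}

Admissibility and \(c_k(\B)\) are defined for a set \(\B\) of patterns by using \(\Av(\B)\) in \eqref{eq:admissible}. We prove the remaining part of Theorem~\ref{thm:main} in this generality.

\begin{theorem}\label{thm:compute}
Let \(\B\) be a finite set of patterns, and let \(c=\min\{k,c_k(\B)\}\). Then \(c\) is rational and admissible. There is an algorithm that, given \(k\) and \(\B\), computes \(c\). If \(\Av(\B)\) has \(k\)-connected members, it also computes the maximum of \(c|\pi|-\inv(\pi)\) over them.
\end{theorem}

In particular, it is decidable whether a finitely based class satisfies a bound of the form \(kn-C\). The strategy is to reduce to structures of bounded width. Kapadia and Norin \cite{KN20} used a reduction of this kind to prove that minor-closed classes have rational densities. Call \(\pi\) \emph{narrow} if \(h(i,i)\le4k\) for all \(i\).

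\begin{lemma}\label{lem:narrow}
If \(\pi\) is \(k\)-connected and not narrow, then \(\pi\setminus v\) is \(k\)-connected for some \(v\).
\end{lemma}

\begin{proof}
Suppose \(h(i,i)>4k\). Let \(X\) and \(Y\) be the sets of points crossing \((i,i)\) on the northwest and on the southeast. Then \(|X|=|Y|\ge2k+1\), and all edges between \(X\) and \(Y\) are present. Choose \(v\in X\) that is neither among the \(k\) leftmost nor among the \(k\) topmost points of \(X\).

If \(\pi\setminus v\) is not \(k\)-connected, then \(v\) crosses a cut \((a,b)\) with \(h(a,b)=k\), by Lemma~\ref{lem:cuts}. The points of \(X\cup Y\) that do not cross \((a,b)\) form a connected set meeting both \(X\) and \(Y\). If this set lies in \(\mathrm{NE}(a,b)\), then \(a,b<i\), and every point of \(X\) left of \(v\) also crosses \((a,b)\). If it lies in \(\mathrm{SW}(a,b)\), then \(a,b>i\), and every point of \(X\) above \(v\) also crosses \((a,b)\). In both cases \(h(a,b)>k\), a contradiction.
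\end{proof}

We will use the B\"uchi--Elgot--Trakhtenbrot theorem \cite{Buc60}: the finite words satisfying a sentence of monadic second-order logic form a regular language, and an automaton for it can be computed from the sentence.

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
To each point of a permutation, assign the closed interval between its two coordinates. Adjacent points have intersecting intervals. Let \(w_i\) be the number of edges whose two intervals have \(i\) as their least common element. Then \(\inv(\pi)=\sum_iw_i\).

If \(\pi\) is narrow, then each \(i\) lies in at most \(h(i-1,i-1)+2\le4k+2\) intervals. So \(w_i\le\binom{4k+2}2\), and we can color the points with \(4k+2\) colors so that intersecting intervals get different colors. Encode \(\pi\) by a word over a finite alphabet, whose \(i\)-th letter records the color in column \(i\), the color in row \(i\), the sign of \(\pi(i)-i\), and the weight \(w_i\). The word determines \(\pi\). Indeed, if the sign at \(i\) is nonzero, then \(\pi(i)\) is the nearest index in the indicated direction whose row color equals the column color at \(i\).

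Let \(\mathcal L\) be the set of all words for which this rule defines a \(k\)-connected permutation in \(\Av(\B)\) and the recorded weights are correct. The decoding rule is first-order definable. Hence so are bijectivity, adjacency, avoidance of \(\B\), and correctness of the bounded weights. Moreover, \(k\)-connectivity is a monadic second-order property. We can therefore compute a finite automaton for \(\mathcal L\). Discard the states that lie on no accepting run. Let \(\mu\) be the minimum mean weight of a simple cycle, with \(\mu=\infty\) if there is no cycle.

If \(\mu<\infty\), repeating an optimal cycle gives arbitrarily large \(k\)-connected \(\pi\in\Av(\B)\) with \(\inv(\pi)=\mu|\pi|+O(1)\). Thus \(c_k(\B)\le\mu\).

Put \(c'=\min\{k,\mu\}\). Deleting a vertex from a \(k\)-connected permutation removes at least \(k\) inversions, so it does not decrease \(c'|\pi|-\inv(\pi)\). By Lemma~\ref{lem:narrow}, it suffices to maximize this quantity over the permutations encoded in \(\mathcal L\). Removing a cycle from an accepting run does not decrease it either. The maximum is therefore attained on one of the finitely many accepting runs without repeated states. Hence \(c'\) is admissible, \(c=c'\), and both \(c\) and the maximum are computable.
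\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:key} gives \(c_k(\sigma)\ge\frac{k+1}2\). Note that \(c_k(\sigma)\le c_k(\tau)\) whenever \(\sigma\) contains \(\tau\). Since \(\sigma\notin\F\), it contains \(321\), \(2341\) or \(4123\). Lemma~\ref{lem:upper}(ii) and the case \(t=2\) of Theorem~\ref{thm:stars} give
\[
 c_k(321)=\frac{k+1}2,\qquad c_k(2341)=c_k(4123)=\frac{3k+1}4.
\]
Hence \(c_k(\sigma)\le\frac{3k+1}4<k\). By Theorem~\ref{thm:compute}, \(c_k(\sigma)\) is admissible, rational and computable.

Part (i) follows from Proposition~\ref{prop:stability} and Lemma~\ref{lem:upper}(ii). For (ii), if \(\sigma\) is contained in \(\lambda_3\), then \(c_k(\sigma)\ge c_k(\lambda_3)\ge\frac{3k+1}4\) by Proposition~\ref{prop:ladderk}.
\end{proof}

\section{The minimum without patterns}\label{sec:free}

To prove Theorem~\ref{thm:free}, we study the vertices of degree \(k\). We need two identities for the function \(h\). If the rectangle \((i,i']\times(j,j']\) contains \(b\) points, then \eqref{eq:h} gives
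\begin{equation}\label{eq:rectangle}
 h(i,j)+h(i',j')=h(i,j')+h(i',j)-2b.
\end{equation}
Also, every point \(v=(x,y)\) satisfies \(h(x-1,y)=h(x,y-1)=\deg v+1\).

Call a point \emph{early} if one of its coordinates is at most \(k\), and \emph{late} if one of its coordinates exceeds \(n-k\).

\begin{lemma}\label{lem:degree k}
Let \(\pi\in S_n\) be \(k\)-connected with \(n>2k\), and let \(Z\) be the set of vertices of degree \(k\). Suppose that \(\pi\setminus v\) is not \(k\)-connected for any \(v\in Z\). Then every vertex of \(Z\) is early or late, and \(|Z|\le2k\).
\end{lemma}

\begin{proof}
Let \(v=(x,y)\in Z\). By Lemma~\ref{lem:cuts}, it crosses a proper cut \((i,j)\) with \(h(i,j)=k\). By symmetry we may assume \(x\le i\) and \(y>j\). From \eqref{eq:rectangle} we get
\[
 h(x-1,j)+h(i,y)\le2k-1,
\]
so one of these two cuts has \(h<k\) and is improper. Both \(\mathrm{NE}(x-1,j)\) and \(\mathrm{SW}(i,y)\) are nonempty. Hence \(x-1+j<k\) or \(2n-i-y<k\), and \(v\) is early or late.

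Now let \(v=(x,y)\) be northwest of \(z=(x',y')\), with both in \(Z\). If the closed rectangle they span contains \(b\ge2\) points, then
\begin{equation}\label{eq:pair}
 h(x-1,y'-1)+h(x',y)=2k+2-2b.
\end{equation}
Since \(n>2k\), some other vertex is adjacent to neither \(v\) nor \(z\). It is southwest of both or northeast of both, so one of the two cuts in \eqref{eq:pair} is proper. The other then has \(h\le k-2\). As before, this gives
\begin{equation}\label{eq:options}
 x\le k-y'\qquad\text{or}\qquad n+1-y\le k-(n+1-x').
\end{equation}
In the first case both points are early, and in the second both are late.

Suppose that some \(z=(x',y')\in Z\) is both early and late. By symmetry, we may assume \(y'\le k\) and \(x'>n-k\). At most \(y'-1\) vertices of \(Z\) are below \(z\), and at most \(n-x'\) are right of \(z\). By \eqref{eq:options}, at most \((k-y')+(k-n-1+x')\) are northwest of \(z\). Hence \(|Z|\le2k-1\).

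Otherwise, let \(z=(x',y')\) be the rightmost early vertex of \(Z\), if there is one. If \(x'\le k\), then \(Z\) has at most \(k\) early vertices. If \(y'\le k\), the same holds, since at most \(y'-1\) are below \(z\) and at most \(k-y'\) are northwest of \(z\). Symmetrically, \(Z\) has at most \(k\) late vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Put
\[
 f=2\inv(\pi)-(k+1)n=\sum_v(\deg v-k-1).
\]
We show that \(f\ge-2k\), and that \(f\ge-(k+2)\) when \(n\ge6k\). Since \(\inv(\pi)\) is an integer, these are the two lower bounds of the theorem. The first is attained by \(K_{k,k}\), and the second by Lemma~\ref{lem:network}.

We use induction on \(n\). For \(n\le2k\), we have \(f\ge-n\ge-2k\), so let \(n>2k\). If deleting some vertex of degree \(k\) preserves \(k\)-connectivity, then induction gives \(f\ge-2k+(k-1)\), which proves both bounds. Otherwise Lemma~\ref{lem:degree k} applies, and \(f\ge-|Z|\ge-2k\).

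It remains to improve this when \(n\ge6k\). If some vertex has degree at least \(2k-1\), then \(f\ge-2k+(k-2)\), as required. So assume that all degrees are at most \(2k-2\). The two coordinates of a point differ by at most its degree. In particular, the early vertices of \(Z\) have both coordinates at most \(2k\).

The \(\prec\)-minimal early vertices of \(Z\) form a decreasing sequence. If there are at least two, apply \eqref{eq:pair} to the first and the last. The cut \((x',y)\) is proper because \(n>4k\), so \(2k+2-2b\ge k\). Hence there are at most \(k/2+1\) such vertices.

We charge every other early vertex \(v\in Z\) to a neighbor. If \(v\) has a neighbor to the northwest, charge it to the highest point left of \(v\), which is a left-to-right maximum. Otherwise charge it to the rightmost point below \(v\), which is a right-to-left minimum. No point is of both kinds, since it would be isolated. A point receiving a charge has one coordinate below \(2k\), and so both below \(4k\).

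We claim that such a point \(w\) receives at most \(\deg w-k-1\) charges. By symmetry, let \(w=(x,y)\) be a left-to-right maximum. As \(y<n\), there is a next left-to-right maximum. Let \(p\) be the number of points horizontally between the two. The cut \((x+p,y)\) is proper and is crossed by exactly \(\deg w-p\) points, so \(p\le\deg w-k\).

The vertices charged to \(w\) are among these \(p\) points, and we show that the first one, \(v\), is not charged. Every point southwest of \(v\) is also southwest of \(w\). If \(v\) were charged, such points would exist, and the \(k-1\) neighbors of \(v\) other than \(w\) would separate them from \(v\). This proves the claim.

Treat the late vertices in the same way after a half-turn. Their charges go to points with a coordinate exceeding \(n-2k\ge4k\), so no point is charged from both ends. At most \(2(k/2+1)\) vertices of \(Z\) are left uncharged, and \(f\ge-(k+2)\).
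\end{proof}

\section{Future directions}\label{sec:future}

\paragraph{The top of the range}
Theorem~\ref{thm:main} determines \(c_k(\sigma)\) by an algorithm, but we have no closed formula for a general pattern. In particular, part (ii) gives only a sufficient condition.

\begin{problem}
Describe all patterns \(\sigma\) with \(c_k(\sigma)=\frac{3k+1}4\).
\end{problem}

\paragraph{Longer ladders}
Proposition~\ref{prop:ladderk} is sharp when \(k=2\) and when \(m=3\). We have not determined \(c_k(\lambda_m)\) in the other cases.

\paragraph{Constants}
For \(\sigma\in\F\) and \(k\ge3\), the best constant in the bound \(kn-C\) is computable by Theorem~\ref{thm:compute}. It would be interesting to have a description as simple as Theorem~\ref{thm:two}(ii). We also do not know whether the exact formula in Theorem~\ref{thm:free} holds for every \(n>2k\). For \(k\ge3\), it fails at \(n=2k\).

\appendix
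\section{Extremal constructions}

Our main examples are \(k\)-ladders whose upper points have been permuted periodically. Let \(\gamma\in S_k\), let \(N\ge2k\) be a multiple of \(k\), and put \(\alpha=\gamma\oplus\dots\oplus\gamma\in S_N\). Let \(\Lambda_N(\gamma)\) be the pattern of the points
\[
 u_j=(2j,\,2\alpha(j))\quad(1\le j\le N),\qquad d_i=(2i+2k+1,\,2i-1)\quad(1\le i\le N-k).
\]
Thus \(\Lambda_N(\id_k)=\Lambda_{k,N}\). The point \(u_j\) is northwest of \(d_i\) exactly when \(j\le i+k\) and \(\alpha(j)\ge i\). Since \(|\alpha(j)-j|<k\), it is never southeast of \(d_i\).

\begin{lemma}\label{lem:periodic}
Let \(\sigma\) be either \(321\) or an indecomposable \(321\)-avoiding pattern of size at least three. If every \(\Lambda_N(\gamma)\) avoids \(\sigma\), then
\[
 c_k(\sigma)\le\frac{k+1}2+\frac{\inv(\gamma)}{2k}.
\]
\end{lemma}

\begin{proof}
For \(0\le i\le N-k\), the set \(K_i=\{u_j:j\le i+k,\ \alpha(j)>i\}\) has \(k\) elements. For \(i\ge1\), it is obtained from \(K_{i-1}\) by replacing \(u_{\alpha^{-1}(i)}\) with \(u_{i+k}\), and the neighborhood of \(d_i\) is \(K_{i-1}\cup K_i\). So \(\Lambda_N(\gamma)\) has \(2N-k\) vertices, degrees bounded in terms of \(k\), and
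\[
 (k+1)(N-k)+\frac Nk\inv(\gamma)
\]
edges. The paths \(u_{\alpha^{-1}(i)}\,d_i\,u_{i+k}\) concatenate to \(k\) disjoint paths from \(K_0\) to \(K_{N-k}\).

Let \(E_0=K_0\cup\{d_1\}\) and \(E_1=K_{N-k}\cup\{d_{N-k}\}\). Both sets are connected. Every other point is right of \(K_0\) and below \(K_{N-k}\), so it has a neighbor on each of the \(k\) paths by Lemma~\ref{lem:basic}(i).

Inflate each point of \(E_0\cup E_1\) to a monotone interval of \(k\) points. Use increasing intervals if \(\sigma=321\), and decreasing intervals otherwise. This adds \(O(1)\) vertices and edges.

The result is \(k\)-connected. Indeed, after deleting fewer than \(k\) vertices, every interval retains a point, so the remnants of \(E_0\) and \(E_1\) are each connected. One of the \(k\) paths retains all its uninflated vertices. Together with one point from each interval on it, this path connects the two remnants and has a neighbor of every other remaining vertex.

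The result also avoids \(\sigma\), because an occurrence cannot use two points of one interval. This is clear for \(321\). For the other patterns, connectedness would give a third point of the occurrence adjacent to one of the two, and hence to both. That would be a triangle in \(G_\sigma\). Letting \(N\to\infty\) proves the bound.
\end{proof}

\begin{lemma}\label{lem:upper}
\leavevmode
\begin{enumerate}[(i)]
 \item For \(t\ge2\) and \(\sigma=23\cdots(t+2)\,1\), we have \(c_k(\sigma)\le\frac{k+1}2+\frac{T(k,t-1)}{2k}\).
 \item If no \(k\)-ladder contains \(\sigma\), then \(c_k(\sigma)\le\frac{k+1}2\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let \(\gamma\in S_k\) be a direct sum of at most \(t-1\) decreasing layers, with \(\inv(\gamma)=T(k,t-1)\). The points northwest of \(u_j\) lie in its own layer of \(\alpha\), so they form a decreasing sequence. If \(u_j\) is northwest of \(d_i\), then the index interval of its layer contains \(j\le i+k\) and \(\alpha(j)\ge i\), so it meets \([i,i+k]\). At most \(t-1\) of the \(k\) gaps between consecutive integers in \([i,i+k]\) separate layers. Hence the points northwest of \(d_i\) are covered by \(t\) decreasing sequences. So \(\Lambda_N(\gamma)\) avoids \(\sigma\), and Lemma~\ref{lem:periodic} applies.

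For (ii), take \(\gamma=\id_k\). If \(\sigma\) contains \(321\), apply Lemma~\ref{lem:periodic} to \(321\). Otherwise, observe that the patterns contained in \(k\)-ladders are closed under direct sums and include \(1\) and \(21\). Thus some component of \(\sigma\) of size at least three lies in no \(k\)-ladder. Apply Lemma~\ref{lem:periodic} to that component.
\end{proof}

For \(m=3\), the next construction has the same repeating structure as the \(2341\)-avoiding family in the appendix of \cite{Ver26}.

\begin{lemma}\label{lem:ladder examples}
For \(m,n\ge3\), some \(2\)-connected permutation in \(\Av_n(\lambda_m)\) has exactly \(\lceil3n/2\rceil-2+\lfloor(n-2)/(2m-2)\rfloor\) inversions.
\end{lemma}

\begin{proof}
Let \(N=\lfloor n/2\rfloor\), and start from \(\lambda_N\), which has \(3N-2\) inversions. For each positive multiple \(j<N\) of \(m-1\), exchange the heights of \(a_j\) and \(a_{j+1}\). These pairs are disjoint and span empty rectangles, so each exchange adds one inversion. No value of \(h\) decreases, so \(2\)-connectivity is preserved by Lemma~\ref{lem:cuts}. If \(n\) is odd, insert a further point second from the left and second from the bottom. Its only neighbors are the leftmost and bottommost points, which are adjacent. The result is \(2\)-connected and has the stated number of inversions.

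Suppose it contains an occurrence of \(\lambda_m\). The occurrence is triangle-free and \(2\)-connected, so it omits the inserted point. It also uses at most one point of each exchanged pair, since every other neighbor of the lower point of a pair is adjacent to the higher one.

Deleting the pair \(\{a_j,a_{j+1}\}\) separates the remaining points with indices at most \(j\) from those with larger indices. By \(2\)-connectivity, the occurrence cannot meet both sides. It is therefore confined to a stretch from one exchanged pair to the next, or to an initial or final stretch, and it uses at most \(m-1\) of the points \(a_i\). But the points \(b_i\) are independent, and \(\lambda_m\) has \(m\) disjoint edges. This is a contradiction.
\end{proof}

The last example runs the odd--even transposition network \cite[Section~5.3.4]{Knu98} for \(k+1\) rounds.

\begin{lemma}\label{lem:network}
For \(n>k\), some \(k\)-connected permutation in \(S_n\) has at most \(\lfloor(k+1)(n-1)/2\rfloor\) inversions.
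\end{lemma}

\begin{proof}
Start from the identity. In round \(s=1,\dots,k+1\), treat every \(i\in[n-1]\) with \(i\not\equiv s\pmod2\) by putting the entries in positions \(i\) and \(i+1\) in decreasing order. There are \(\lfloor(k+1)(n-1)/2\rfloor\) such steps, and each adds at most one inversion.

The difference \(h(i,j)-h(i-1,j)\) is \(1\) if \(\pi(i)>j\), and \(-1\) otherwise. Treating \(i\) changes only the values \(h(i,\cdot)\), and afterwards
\[
 h(i,j)=1+\min\{h(i-1,j),\,h(i+1,j)\}.
\]
We always have \(h(0,j)=j\) and \(h(n,j)=n-j\). By induction on \(s\), after \(i\) is treated in round \(s\) we have \(h(i,j)\ge\min\{s,\,i+j,\,2n-i-j\}\) for all \(j\). Every \(i\in[n-1]\) is last treated in round \(k\) or \(k+1\), so the final permutation is \(k\)-connected by Lemma~\ref{lem:cuts}.
\end{proof}

\end{document}
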